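\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\title[A short proof of the categorical DT/PT correspondence]{A short proof of the categorical DT/PT correspondence for local surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fX}{\mathfrak{X}}
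\newcommand{\TT}{\mathbb{T}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\git}{/\!\!/}
\newcommand{\wmin}{\mathrm{wt}^{\min}}
\newcommand{\wmax}{\mathrm{wt}^{\max}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Crit}{Crit}

\begin{document}

\begin{abstract}
P\u adurariu and Toda proved that the DT category of a reduced curve class on a local surface decomposes into tensor products of quasi-BPS categories with PT categories. We give a short proof. All three kinds of categories are windows attached to intervals of slopes, and we compute what a window loses when the left end of its interval passes one rational number. This requires only two-step filtrations and one weight estimate on a Grassmannian.
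\end{abstract}

\maketitle

\section{Introduction}

\subsection{The DT/PT correspondence for local surfaces}
Curves on a Calabi--Yau 3-fold can be counted as subschemes or as stable pairs. The resulting Donaldson--Thomas (DT) and Pandharipande--Thomas (PT) invariants satisfy
\[
\mathrm{DT}_{\beta,n}=\sum_{k\geq 0}\mathrm{DT}_{0,k}\cdot \mathrm{PT}_{\beta,n-k},
\]
see \cite{PaTh,T0,Br}. Let $S$ be a smooth projective complex surface and let $X=\mathrm{Tot}_S(K_S)$. Toda \cite{T} introduced dg-categories $\mathcal{DT}_X(\beta,n)$ and $\mathcal{PT}_X(\beta,n)$ as categorical versions of these invariants. The contribution of points is described by the quasi-BPS categories $\TT_X(d)_v$ of P\u adurariu \cite{P}. A class $\beta\in H_2(S,\mathbb Z)$ is \emph{reduced} if it contains no non-reduced effective divisor. We give a new proof of the following theorem of P\u adurariu and Toda.

\begin{thm}[{\cite[Theorem 1.1]{PT1}}]\label{thm:main}
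For every reduced class $\beta$ and every $n\in\mathbb Z$, there is a semiorthogonal decomposition
\[
\mathcal{DT}_X(\beta,n)=\left\langle \bigotimes_{i=1}^k\TT_X(d_i)_{v_i}\otimes\mathcal{PT}_X(\beta,n')\ \Big|\ -1<\frac{v_1}{d_1}<\cdots<\frac{v_k}{d_k}\leq 0\right\rangle,
\]
where $k\geq0$, $d_i\geq 1$, $v_i\in\mathbb Z$ and $d_1+\cdots+d_k+n'=n$.
\end{thm}

As in \cite{PT1}, the summands are embedded by Hall products. We recover the order used there in Proposition~\ref{prop:order}.

\subsection{Windows for intervals of slopes}
The category $\TT_X(d)_v$ lies in $D^b(\fM_d)$, where $\fM_d$ is the derived stack of sheaves of length $d$ on $S$. The DT and PT categories are quotients of $D^b(\fT_d)$, where $\fT_d$ is a derived stack of pairs on $S$ and $d=n+\beta(\beta+K_S)/2$.

Let $E$ be a complex on either stack. We denote by $\ell_m(E)$ and $h_m(E)$ its lowest and highest weights, suitably normalized, for the automorphisms that scale a direct summand of length $m$. For $s\leq t$, the window $\WW[s,t]$ is defined by
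\[
\ell_m(E)\geq sm,\qquad h_m(E)\leq tm\qquad(1\leq m\leq d).
\]
Every category in Theorem~\ref{thm:main} is such a window. For $t$ irrational, we have
\begin{equation}\label{eq:three}
\begin{gathered}
\TT_X(d)_v=\WW_{\fM_d}[v/d,v/d],\\
\mathcal{PT}_X(\beta,n)\simeq\WW_{\fT_d}[t,t],\qquad
\mathcal{DT}_X(\beta,n)\simeq\WW_{\fT_d}[t-1,t].
\end{gathered}
\end{equation}
So we can pass from DT to PT by moving the left end of the interval from $t-1$ to $t$. One step of this process is the following.

\begin{thm}\label{thm:step}
Let $s<s^+\leq t$ be real numbers such that the open interval $(s,s^+)$ contains no fraction with denominator at most $d$. The Hall product gives a semiorthogonal decomposition
\[
\WW_{\fT_d}[s,t]=\Big\langle \TT_X(k)_{sk}\otimes\WW_{\fT_{d-k}}[s^+,t]\ \Big|\ d\geq k\geq 0,\ sk\in\mathbb Z\Big\rangle .
\]
Here $k$ decreases from left to right, and the last summand is $\WW_{\fT_d}[s^+,t]$.
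\end{thm}

The proof resembles the construction of a Harder--Narasimhan filtration. Take the largest $k$ with $\ell_k(E)=sk$. Locally, the lowest weight part of $E$ along $\fM_k\times\fT_{d-k}$ is an object of the $k$th summand. There is a natural map from $E$ to the Hall product of this object, and the cone has smaller $k$. The same step, together with a short local cohomology argument, gives the two equivalences in \eqref{eq:three}.

\subsection{Relation to earlier work}
The proof in \cite{PT1} rests on the wall-crossing theorem for DT/PT quivers from the companion paper \cite{PT2}, which is proved by decomposing weights with respect to polytopes; see \cite{Ch} for higher framings. It also uses the magic window theorem \cite{HLS}, the window theorem for DT categories \cite{T}, the decomposition of $D^b(\fM_d)$ from \cite{P}, and a construction of global adjoint functors. Our proof of Theorem~\ref{thm:main} uses none of these. Its inputs are foundational: the Koszul equivalence, the basic geometry and \'etale local structure of the moduli stacks, and the K\"unneth formula for $D^b$.

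Bu, P\u adurariu and Toda \cite{BPT} have recently given a uniform construction of decompositions by Hall induction, using a norm on cocharacters. They assume that the stack is quasi-symmetric, which $\fT_d$ is not for $d>0$. We do not use their results.

Several ideas below come from earlier work. Toda \cite{T3} compared windows of different widths by Hall products for Grassmannian flips. \v Spenko and Van den Bergh \cite[Appendix A]{SVdB} compared closed and half-open windows for quasi-symmetric representations. Lemmas~\ref{lem:BB} and~\ref{lem:hom} and Proposition~\ref{prop:vanish} are versions of arguments of Teleman \cite{Te}, Halpern-Leistner \cite{HL1} and Ballard--Favero--Katzarkov \cite{BFK}. Weight conditions along maps from $B\C^*$ and their functoriality are studied in \cite{T,PT3,T4}. In particular, Lemma~\ref{lem:intrinsic} is a variant of \cite[Lemma 5.3.14]{T}, and \cite{T4} proves a K\"unneth formula for such categories on symmetric stacks. We prove the versions that we need. What we add is the family $\WW[s,t]$ joining the DT and PT windows, and the two estimates in Subsection~\ref{sub:indres} that replace the combinatorics of polytopes.

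\section{Preliminaries}

\subsection{Notations}
We work over $\C$, and all functors, including $\Hom$, are derived. In a semiorthogonal decomposition $\langle\cA,\mathcal B\rangle$ we have $\Hom(\mathcal B,\cA)=0$. Tensor products of dg-categories are pre-triangulated and idempotent complete. For quasi-smooth stacks of finite type with affine diagonal, the external product is an equivalence
\begin{equation}\label{eq:DG}
D^b(\fX)\otimes D^b(\fX')\simeq D^b(\fX\times\fX'),
\end{equation}
see \cite[Theorem 3.3.5, Corollary 4.2.3]{DG}.

For a complex $N$ of $\C^*$-representations, $\wmin N$ and $\wmax N$ are the extreme weights of its cohomology. They are $+\infty$ and $-\infty$ if $N=0$. We write $N_w$ for the part of weight $w$, $N^{>0}$ for the part of positive weight, and $\deg N$ for the weight of $\det N$. For a cocharacter $\kappa$ of a group $G$ acting on $Y$, the fixed and attracting loci are $Y^\kappa$ and $Y^{\kappa\geq0}$. The Levi and parabolic subgroups are $G^\kappa$ and $G^{\kappa\geq0}$.

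\subsection{The Koszul equivalence}\label{sub:koszul}
Let a reductive group $G$ act on a smooth affine scheme $Y$, and let $\mu\colon Y\to O$ be an equivariant map to a representation. Its derived zero locus gives the \emph{Koszul stack}
\[
i\colon\fU=\mu^{-1}(0)/G\hookrightarrow Y/G .
\]
Put $\X=(Y\times O^\vee)/G$ and $f(y,u)=\langle\mu(y),u\rangle$. We write $\MF(\X)$ for the category of graded matrix factorizations of $f$, where $O^\vee$ has degree two. We use the same notation for smooth stacks over $\X$.

A cocharacter $\kappa$ of $G$ gives two diagrams
\[
\X^\kappa\xleftarrow{\ q\ }\X^{\kappa\geq0}\xrightarrow{\ p\ }\X,
\qquad
\fU^\kappa\xleftarrow{\ q\ }\fU^{\kappa\geq0}\xrightarrow{\ p\ }\fU .
\]
The first consists of the fixed and attracting loci in $Y\times O^\vee$, modulo $G^\kappa$ and $G^{\kappa\geq 0}$. The second consists of the derived zero loci of $Y^\kappa\to O^\kappa$ and $Y^{\kappa\geq0}\to O^{\kappa\geq0}$, modulo the same groups.

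\begin{thm}[\cite{I,Hi,T}]\label{thm:koszul}
The functor $\Phi(E)=E\otimes\Sym(O)$, with the Koszul differential, is an equivalence $D^b(\fU)\simeq\MF(\X)$. It has the following properties.
\begin{enumerate}
\item[(a)] $\Phi(E)|_{Y/G}=i_*E$, and $\Phi$ commutes with \'etale base change and with external products.
\item[(b)] Under $t_0(\Omega_\fU[-1])=\Crit(f)$, the singular support of $E$ is the support of $\Phi(E)$.
\item[(c)] Up to a shift, $\Phi\circ p_*q^*\cong p_*q^*\big(\Phi(-)\otimes\det(O^{\kappa>0})^\vee\big)$.
\end{enumerate}
\end{thm}

The equivalence is \cite[Theorem 2.3.3]{T}, and (a) is clear from the formula. Part (b) is \cite[Proposition 2.3.9]{T}. Part (c) combines \cite[Lemmas 2.4.4 and 2.4.7]{T} by base change, as in \cite[Proposition 3.1]{P}.

\subsection{DT/PT categories}\label{sub:DTPT}
Fix a reduced class $\beta$, and put $n_0=-\beta(\beta+K_S)/2$. Let $\fT_d$ be the derived stack of pairs $I=(\OO_S\to F)$ with cokernel of finite length, where $\dim F\leq1$, $[F]=\beta$ and $\chi(F)=n_0+d$. It is empty for $d<0$. We use two facts from \cite[Sections 4.1.1, 4.2.1, 6.3.2 and Lemma 5.5.4]{T}.
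\begin{enumerate}
\item[(T1)] The stacks $\fM_d$ and $\fT_d$ are quasi-smooth and of finite type, with affine diagonal. Their truncations have good moduli spaces. Their tangent complexes at $Q$ and at $I$ are $\Hom(Q,Q)[1]$ and $\Hom(I,F)$, where $\OO_S$ sits in degree zero.
\item[(T2)] The stack $t_0(\Omega_{\fT_d}[-1])$ parametrizes compactly supported pairs $\OO_X\to F$ on $X$ with the same conditions. Its projection to $\fT_d$ is push-forward to $S$.
\end{enumerate}
Let $\cC_I\subset D^b(\fT_d)$ consist of the objects whose singular support \cite{AG} lies in the locus where $\OO_X\to F$ is not surjective. Define $\cC_P$ in the same way from the locus where $F$ has a non-zero subsheaf of finite length. The categories of \cite[Definition 4.2.1]{T} are
\[
\mathcal{DT}_X(\beta,n_0+d)=D^b(\fT_d)/\cC_I,\qquad
\mathcal{PT}_X(\beta,n_0+d)=D^b(\fT_d)/\cC_P .
\]

From now on $\fX_d$ stands for either $\fM_d$ or $\fT_d$. Let $\fX_{k,d-k}$ be the derived stack of objects of $\fX_d$ with a subsheaf of length $k$. In the diagram
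\begin{equation}\label{eq:hall}
\fM_k\times\fX_{d-k}\xleftarrow{\ q\ }\fX_{k,d-k}\xrightarrow{\ p\ }\fX_d
\end{equation}
the map $q$ is quasi-smooth and $p$ is proper. The functor $\ast=p_*q^*$ is the \emph{Hall product}, and it is associative \cite{PS,T2}.

\subsection{Two standard lemmas}

\begin{lemma}\label{lem:BB}
Let $\C^*$ act on a smooth projective scheme $M$ with tangent bundle $T$, and let $\cE$ be an equivariant perfect complex. For a fixed point $z$, put
\[
e^-(z)=\wmin\cE|_z+\deg T_z^{>0},\qquad e^+(z)=\wmax\cE|_z+\deg T_z^{<0}.
\]
Then the weights of $R\Gamma(M,\cE)$ lie between $\min_z e^-(z)$ and $\max_z e^+(z)$.

Suppose moreover that $z_0$ is a fixed point with only negative tangent weights, that $e^-(z_0)\geq w$, and that $e^-(z)>w$ for all other fixed points. Then $R\Gamma(M,\cE)_w\to(\cE|_{z_0})_w$ is an isomorphism.
\end{lemma}

\begin{proof}
For a fixed component $Z$, let $C_Z$ be the Bia\l ynicki-Birula cell of points with limit in $Z$ at infinity. These cells filter $M$, so $R\Gamma(M,\cE)$ is an iterated extension of the local cohomology complexes along them. Filter each such complex by the order of the pole along $C_Z$, and then by the order of vanishing along $Z$. The associated graded is
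\[
R\Gamma\Big(Z,\ \cE\otimes\det T^{>0}\otimes\Sym\big(T^{>0}\oplus(T^{<0})^\vee\big)\Big)[-\operatorname{rank}T^{>0}].
\]
The symmetric algebra is generated in positive weights. Hence the filtrations are finite in each weight, and the lower bound follows. Inverting the action gives the upper bound. In the last assertion, the cell of $z_0$ is open, and only its $\Sym^0$ term contributes in weight $w$.
\end{proof}

The next lemma glues semiorthogonal decompositions; compare \cite{AE}.

\begin{lemma}\label{lem:glue}
Let $\cA_{i,U}\to\mathcal D_U$, for $1\leq i\leq r$, be morphisms of diagrams of pre-triangulated dg-categories, indexed by $U$. Suppose that for each $U$ they are fully faithful and $\mathcal D_U=\langle\cA_{1,U},\ldots,\cA_{r,U}\rangle$. Then the same holds for the limits over $U$.
\end{lemma}

\begin{proof}
Morphism complexes in a limit are limits of morphism complexes. This gives full faithfulness and semiorthogonality. Consider the category of filtered objects $0=E_r\to\cdots\to E_0$ of $\mathcal D_U$ with $\mathrm{Cone}(E_i\to E_{i-1})\in\cA_{i,U}$. The functor to $\mathcal D_U$ that remembers $E_0$ is an equivalence for each $U$. It is therefore an equivalence in the limit, which gives generation.
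\end{proof}

\section{Wall-crossing for DT/PT quivers}\label{sec:local}

This section proves the local form of Theorem~\ref{thm:step} and of the equivalences in \eqref{eq:three}.

\subsection{Window categories}\label{sub:model}
Fix a vector space $V=\bigoplus_jV_j$ of dimension $d$, integers $a_j,b_j\geq0$, and a representation $R_0$ of a reductive group $G_0$. Put
\[
G=G_0\times\prod_j\GL(V_j),\qquad
R=R_0\oplus\bigoplus_j\Big(\End(V_j)^{\oplus3}\oplus V_j^{\oplus b_j}\oplus(V_j^\vee)^{\oplus a_j}\Big).
\]
We call the last three kinds of components loops, vectors and covectors. The pair $(G_0,R_0)$ plays no active role. Choose a decomposition of representations $R=H\oplus O^\vee$, an \'etale map $B\to H\git G$ with $B$ affine, and an equivariant map
\[
\mu\colon Y:=H\times_{H\git G}B\longrightarrow O .
\]
Let $\X$ and $f$ be as in Subsection~\ref{sub:koszul}. The fiber $E|_y$ of $E\in\MF(\X)$ at a point $y\in Y$ is a finite complex of vector spaces. By Theorem~\ref{thm:koszul}(a), $E$ vanishes if all these fibers do. The same holds on each $\X^\kappa$, so $\kappa$-weights can be read off from fibers.

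All subspaces of $V$ and all linear maps below respect the grading by $j$. A \emph{splitting} is a cocharacter $\lambda$ of $\prod_j\GL(V_j)$ whose weights on $V$ lie in $\{0,1\}$. We write $V=V^1\oplus V^0$ for its weight spaces, and put
\[
|\lambda|=\dim V^1,\qquad c(\lambda)=\dim\Hom(V^1,V^0),\qquad a(\lambda)=\sum_ja_j\dim V^1_j .
\]

\begin{defn}\label{def:local}
For $E\in\MF(\X)$ and $1\leq m\leq d$, put
\begin{align*}
\ell_m(E)&=\min_{\lambda,y}\big(\wmin_\lambda E|_y+c(\lambda)\big),\\
h_m(E)&=\max_{\lambda,y}\big(\wmax_\lambda E|_y-c(\lambda)-a(\lambda)\big),
\end{align*}
where $\lambda$ runs over the splittings with $|\lambda|=m$, and $y\in Y^\lambda$. Put $\ell_0=h_0=0$. For $-\infty\leq s\leq t\leq\infty$, let $\VV[s,t]\subset\MF(\X)$ be the thick subcategory defined by $\ell_m\geq sm$ and $h_m\leq tm$ for $1\leq m\leq d$.
\end{defn}

\subsection{Induction and restriction}\label{sub:indres}
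Fix $1\leq k\leq d$. Let $\kappa$ run over the splittings with $|\kappa|=k$, one from each conjugacy class. Write $V'$ and $V''$ for its weight spaces of weights $1$ and $0$. We obtain
\[
\cZ_k:=\bigsqcup_\kappa\X^\kappa\xleftarrow{\ q\ }\cS_k:=\bigsqcup_\kappa\X^{\kappa\geq0}\xrightarrow{\ p\ }\X,
\]
and a section $\sigma\colon\cZ_k\to\cS_k$ of $q$. The fiber of $p$ parametrizes the $k$-dimensional subspaces of $V$ that are preserved by the loops and killed by the covectors. Every object on $\cZ_k$ is the direct sum of its parts of pure $\kappa$-weight.

For $A\in\MF(\cZ_k)$, define $\ell'_m(A)$ and $h'_m(A)$ as in Definition~\ref{def:local}, using splittings of $V'$ and taking $a=0$. Define $\ell''_m(A)$ and $h''_m(A)$ using splittings of $V''$ and the given $a_j$. We write $c'$ and $c''$ for the function $c$ computed in $V'$ and in $V''$. With $\omega=\det\Hom(V',V'')$, put
\[
\Ind_kA=p_*q^*(A\otimes\omega),\qquad \Res_{k,v}E=\big(E|_{\cZ_k}\otimes\omega^{-1}\big)_v .
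\]
The line bundle $\omega$ has weight $-c(\kappa)$, so $\ell_k(E)$ is the lowest weight of $E|_{\cZ_k}\otimes\omega^{-1}$.

\begin{lemma}\label{lem:hom}
Let $E,F$ be factorizations on $\cS_k$, or on the preimage of a conical open substack of $\cZ_k$. Suppose that $\sigma^*E$ has weights $\geq w$ and $\sigma^*F$ has weights $\leq w$. Then $\Hom(E,F)\to\Hom(\sigma^*E,\sigma^*F)$ is an isomorphism.
\end{lemma}

\begin{proof}
Filter a vector bundle $P$ on $\X^{\kappa\geq0}$ by the subsheaves generated by sections of $\kappa$-weight $\geq u$. This filtration is finite and functorial, with graded pieces $q^*(\sigma^*P)_u$. Applying it to locally free representatives, we reduce to $E=q^*A$ and $F=q^*A'$. Then $\Hom(E,F)=\Hom(A,A'\otimes q_*\OO)$. The complex $q_*\OO$ is built from $\Sym(R^{\kappa>0})^\vee\otimes\bigwedge^\bullet(\mathfrak g^{\kappa>0})^\vee$, where $\mathfrak g=\mathrm{Lie}\,G$. It is thus the sum of $\OO$ and a part of negative weight, and the latter contributes nothing.
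\end{proof}

For $A$ of weight $v$, the counit of $p^*\dashv p_*$ gives a map $\epsilon\colon\Res_{k,v}\Ind_kA\to A$. By the lemma, it induces an isomorphism
\begin{equation}\label{eq:adj}
\Hom(E,\Ind_kA)\cong\Hom(\Res_{k,v}E,A)\qquad\text{whenever }\ell_k(E)\geq v .
\end{equation}

\begin{prop}\label{prop:res}
For $A=\Res_{k,v}E$ and $m\geq1$, we have
\begin{align*}
\ell'_m(A)&\geq\ell_m(E),& h'_m(A)&\leq v-\ell_{k-m}(E)&&(m\leq k),\\
\ell''_m(A)&\geq\ell_{k+m}(E)-v,& h''_m(A)&\leq h_m(E)&&(m\leq d-k).
\end{align*}
\end{prop}

\begin{proof}
Let $\lambda'$ and $\lambda''$ be splittings of $V'$ and $V''$. Then $\lambda'$, $\kappa\lambda''$ and $\lambda''$ are splittings of $V$. Counting dimensions gives
\begin{gather*}
c(\lambda')=c'(\lambda')-\langle\lambda',\omega\rangle,\qquad
c(\kappa\lambda'')=c''(\lambda'')-\langle\kappa\lambda'',\omega\rangle,\\
c(\lambda'')=c''(\lambda'')+\langle\lambda'',\omega\rangle .
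\end{gather*}
The fiber $A|_y$ is the summand of $(E\otimes\omega^{-1})|_y$ of $\kappa$-weight $v$. So these identities give the bounds for $\ell'$, $\ell''$ and $h''$, in this order. The bound for $h'$ follows from the one for $\ell'$, applied to the complementary splitting $\kappa(\lambda')^{-1}$ of $V'$.
\end{proof}

\begin{prop}\label{prop:ind}
Let $A\in\MF(\cZ_k)$.
\begin{enumerate}
\item[(a)] With $m'+m''=m$, $0\leq m'\leq k$ and $0\leq m''\leq d-k$, we have
\begin{align*}
\ell_m(\Ind_kA)&\geq\min_{m',m''}\big(\ell'_{m'}(A)+\ell''_{m''}(A)\big),\\
h_m(\Ind_kA)&\leq\max_{m',m''}\big(h'_{m'}(A)+h''_{m''}(A)\big).
\end{align*}
\item[(b)] Suppose that $A$ has weight $v$, and that $\ell'_{m'}(A)+\ell''_{m''}(A)>v$ whenever $m'+m''=k$ and $m''>0$. Then $\epsilon\colon\Res_{k,v}\Ind_kA\to A$ is an isomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $\Gr$ be the smooth projective scheme of graded subspaces $W\subset V$ of total dimension $k$. Its tangent space is $T_W=\Hom(W,V/W)$. The stack $\cS_k$ is cut out in $(\Gr\times Y\times O^\vee)/G$ by a transverse section of the bundle with fibers
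\[
N_W=T_W^{\oplus3}\oplus\bigoplus_j(W_j^\vee)^{\oplus a_j}.
\]
Fix a splitting $\lambda$ with $|\lambda|=m$ and a point $y\in Y^\lambda$. Push $q^*(A\otimes\omega)$ forward along this embedding, and restrict it to $\Gr\times\{y\}$. The result is a $\lambda$-equivariant perfect complex $\cE$, and base change gives
\[
(\Ind_kA)|_y=R\Gamma(\Gr,\cE).
\]

Let $W\in\Gr$ be fixed by $\lambda$. If $(W,y)\notin\cS_k$, then $\cE|_W=0$. Otherwise put $\bar y=q(W,y)$. The Koszul resolution gives
\begin{equation}\label{eq:fiber}
\cE|_W\cong A|_{\bar y}\otimes\det T_W\otimes\bigoplus_i\textstyle\bigwedge^iN_W^\vee[i].
\end{equation}
The splitting $\lambda$ induces splittings $\lambda'$ of $W$ and $\lambda''$ of $V/W$, of sizes $m'$ and $m''$. Each of them fixes $\bar y$, because $\bar y$ is block diagonal. Let $\alpha$ and $\gamma$ be the multiplicities of the weights $1$ and $-1$ in $T_W$. Then
\[
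c(\lambda)=c'(\lambda')+c''(\lambda'')+\alpha+\gamma,\qquad \deg T_W^{>0}=\alpha,\qquad\deg T_W^{<0}=-\gamma .
\]
In \eqref{eq:fiber}, the line $\det T_W$ has weight $\alpha-\gamma$. The exterior algebra has weights between $-3\alpha$ and $3\gamma+a(\lambda)-a(\lambda'')$. In the notation of Lemma~\ref{lem:BB}, we therefore get
\begin{align*}
e^-(W)&\geq\wmin_\lambda A|_{\bar y}-\alpha-\gamma\\
&\geq\ell'_{m'}(A)+\ell''_{m''}(A)-c(\lambda),\\
e^+(W)&\leq\wmax_\lambda A|_{\bar y}+\alpha+\gamma+a(\lambda)-a(\lambda'')\\
&\leq h'_{m'}(A)+h''_{m''}(A)+c(\lambda)+a(\lambda).
\end{align*}
Now (a) follows from that lemma.

(b) Take $\lambda=\kappa$ and $w=v-c(\kappa)$. Up to the twist by $\omega$, the fiber of $\epsilon$ at $y\in Y^\kappa$ is the weight $w$ part of
\[
R\Gamma(\Gr,\cE)\longrightarrow\cE|_{V'}\longrightarrow(A\otimes\omega)|_y .
\]
At the point $W=V'$, both $T_W$ and $N_W$ have pure weight $-1$, and $e^-(W)\geq w$. So the second map is an isomorphism in weight $w$ by \eqref{eq:fiber}. Every other fixed point has $m''>0$, and hence $e^->w$. So the first map is an isomorphism in weight $w$ by Lemma~\ref{lem:BB}.
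\end{proof}

\subsection{Crossing one slope}

\begin{thm}\label{thm:local}
Let $s<s^+\leq t$ be as in Theorem~\ref{thm:step}, allowing $t=\infty$. Define $\cA_k\subset\MF(\cZ_k)$ by the conditions
\[
\ell'_m\geq sm,\qquad h'_m\leq sm,\qquad\ell''_m\geq s^+m,\qquad h''_m\leq tm\qquad(m\geq1).
\]
Then $\Ind_k$ is fully faithful on $\cA_k$, and
\[
\VV[s,t]=\big\langle\Ind_d\cA_d,\ \ldots,\ \Ind_1\cA_1,\ \VV[s^+,t]\big\rangle .
\]
\end{thm}

\begin{proof}
For $1\leq m\leq d$, an integer is $>sm$ if and only if it is $\geq s^+m$. Put
\[
\cF_k=\{E\in\VV[s,t]: \ell_m(E)>sm\text{ for all }m>k\}.
\]
Then $\cF_d=\VV[s,t]$ and $\cF_0=\VV[s^+,t]$. We show that $\cF_k=\langle\Ind_k\cA_k,\cF_{k-1}\rangle$.

Objects of $\cA_k$ have weight $v=sk$. If $v\notin\mathbb Z$, then $\cA_k=0$ and $\cF_k=\cF_{k-1}$. Suppose that $v\in\mathbb Z$. By Proposition~\ref{prop:res}, the functor $\Res_{k,v}$ maps $\cF_k$ to $\cA_k$. Its kernel is $\cF_{k-1}$. By Proposition~\ref{prop:ind}(a), the functor $\Ind_k$ maps $\cA_k$ to $\cF_k$, since $s\leq t$ and since $m>k$ forces $m''>0$. These two functors are adjoint by \eqref{eq:adj}, and the counit is invertible by Proposition~\ref{prop:ind}(b).

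It follows that $\Ind_k$ is fully faithful and that $\Hom(\cF_{k-1},\Ind_k\cA_k)=0$. For $E\in\cF_k$, the cone of the unit $E\to\Ind_k\Res_{k,v}E$ is killed by $\Res_{k,v}$, so it lies in $\cF_{k-1}$.
\end{proof}

\subsection{Unstable objects}
Let $\X^+=\bigcup_{k\geq1}p(\cS_k)$ be the closed locus of points that have a limit under some non-trivial splitting. Let $\X^-$ be the analogous locus for inverses of splittings. Put $\theta=\bigotimes_j(\det V_j)^{a_j}$, a character of $\lambda$-weight $a(\lambda)$.

\begin{cor}\label{cor:three}
For real numbers $s\leq t$, there is a semiorthogonal decomposition
\[
\MF(\X)=\langle\cC_-,\VV[s,t],\cC_+\rangle\qquad\text{with}\qquad\langle\VV[s,t],\cC_+\rangle=\VV[s,\infty],
\]
where $\cC_\pm$ are supported on $\X^+$. The summands are preserved by \'etale base change in $B$. They are also preserved by external products with objects on a second such stack, regarded as a part of $(G_0,R_0)$.
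\end{cor}

\begin{proof}
An object has only finitely many weights, so it lies in $\VV[s',\infty]$ for $s'\ll0$. Repeated use of Theorem~\ref{thm:local} therefore gives
\begin{equation}\label{eq:half}
\VV[-\infty,t]=\langle\cC,\VV[s,t]\rangle\qquad(s\leq t\leq\infty),
\end{equation}
where $\cC$ is generated by the categories $\Ind_k\cA_k$ for slopes less than $s$. The case $t=\infty$ reads $\MF(\X)=\langle\cC_-,\VV[s,\infty]\rangle$.

The duality $E\mapsto E^\vee\otimes\theta$ exchanges $f$ with $-f$ and $\ell_m$ with $-h_m$, and it preserves supports. Apply it to \eqref{eq:half} for the function $-f$ and the interval $[-t,-s]$. This gives $\VV[s,\infty]=\langle\VV[s,t],\cC_+\rangle$. Finally, base change and external products preserve the defining inequalities, and they are compatible with $\Ind_k$ and with duality.
\end{proof}

\begin{prop}\label{prop:vanish}
For $t$ irrational, no non-zero object of $\VV[t,t]$ is supported on $\X^+$.
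\end{prop}

\begin{proof}
For $x\in\X$, let $K(x)\subset V$ be the common kernel of the covectors composed with all words in the loops. Thus $\X^+=\{K\neq0\}$. Suppose that $E\neq0$ is supported on $\X^+$, and let $k\geq1$ be the minimum of $\dim K$ on its support. Restrict everything to the open substack $\{\dim K\leq k\}$, where $E$ is still non-zero.

This replaces $\cS_k$ by the preimage of the open part of $\cZ_k$ on which $K\cap V''=0$. The map $p$ becomes a proper monomorphism, since the subspace $W$ is now the kernel of a map of constant rank. So $p$ is a closed immersion, and its image contains the support of $E$. Along $\X^\kappa$, its normal bundle $\mathcal N$ has class $R^{\kappa<0}-\mathfrak g^{\kappa<0}$. Hence $\mathcal N$ has pure weight $-1$ and rank $\eta=2c(\kappa)+a(\kappa)$.

The complex $\Hom(E,E)$ equals its local cohomology along the image of $p$. It thus has an exhaustive increasing filtration with graded pieces
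\[
\Hom\big(p^*E,\ p^*E\otimes\det\mathcal N\otimes\Sym^i\mathcal N\big)[-\eta],\qquad i\geq0 .
\]
If $E\in\VV[t,t]$, its $\kappa$-weights lie in the open interval $(tk-c(\kappa),\,tk+c(\kappa)+a(\kappa))$, which has length $\eta$. So every weight of the target is smaller than every weight of the source. By Lemma~\ref{lem:hom} all the pieces vanish. Then $E=0$, a contradiction.
\end{proof}

\begin{cor}\label{cor:transpose}
Suppose that $b_j=a_j+1$ for all $j$ and that $t$ is irrational. There is a semiorthogonal decomposition
\[
\MF(\X)=\langle\cC'_-,\VV[t-1,t],\cC'_+\rangle\quad\text{with}\quad\langle\VV[t-1,t],\cC'_+\rangle=\VV[-\infty,t],
\]
which is preserved by \'etale base change in $B$. The categories $\cC'_\pm$ are supported on $\X^-$, and no non-zero object of $\VV[t-1,t]$ is.
\end{cor}

\begin{proof}
Describe the same stack using $V^\vee$ in place of $V$. This inverts the splittings and exchanges $a_j$ with $b_j$. Denote the new weight functions by $\tilde\ell_m$ and $\tilde h_m$. Then
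\[
\tilde\ell_m(E\otimes\theta^{-1})=-h_m(E),\qquad\tilde h_m(E\otimes\theta^{-1})=-\ell_m(E)-m .
\]
So the twist by $\theta^{-1}$ takes $\VV[t-1,t]$ and $\VV[-\infty,t]$ to the new windows for $[-t,-t]$ and $[-t,\infty]$. Apply Corollary~\ref{cor:three} and Proposition~\ref{prop:vanish}.
\end{proof}

\section{Window categories and quasi-BPS categories for a surface}

In this section we define windows on $\fM_d$ and $\fT_d$ and compare them with those of Section~\ref{sec:local}.

\subsection{Normalized weights}
Let $\fX$ be a quasi-smooth stack with affine diagonal, let $E\in D^b(\fX)$, and let $\nu\colon B\C^*\to\fX$. Suppose that $\nu$ factors through an \'etale map $\mu^{-1}(0)/G\to\fX$ from a Koszul stack, by means of a cocharacter of $G$ and a fixed point $y\in Y$. Here $O$ may be an equivariant vector bundle. Put
\[
\ell_\nu(E)=\wmin(i_*E)|_y+\deg O_y^{>0},\qquad h_\nu(E)=\wmax(i_*E)|_y+\deg O_y^{<0}.
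\]

\begin{lemma}\label{lem:intrinsic}
These numbers do not depend on the factorization of $\nu$.
\end{lemma}

\begin{proof}
Since $h_\nu=-\ell_{\nu^{-1}}$, it suffices to treat $\ell_\nu$. Given two factorizations, put $\mathfrak P=\mu_1^{-1}(0)\times_\fX\mu_2^{-1}(0)$. This affine derived scheme has a $\C^*$-action and a fixed point $u$ over $(y_1,y_2)$. Both projections are smooth and equivariant.

Let $\mathbf z$ be a finite sequence of homogeneous functions generating the maximal ideal of the local ring at $u$. Let $K(\mathbf z)$ be the stalk at $u$ of the Koszul cohomology of $E|_{\mathfrak P}$ with respect to $\mathbf z$. A further homogeneous function $z$ vanishing at $u$ acts by zero on $K(\mathbf z)$. Appending it therefore tensors $K(\mathbf z)$ with $\C\oplus\C z[1]$. By concatenating two sequences, we see that
\[
\wmin K(\mathbf z)-\sum_{\mathrm{wt}(z_i)<0}\mathrm{wt}(z_i)
\]
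is independent of $\mathbf z$. Now let $\mathbf z$ consist of coordinates on $Y_1$ at $y_1$ and of fiber coordinates for $\mathfrak P\to\mu_1^{-1}(0)$. Then $K(\mathbf z)$ is the cohomology of $(i_{1*}E)|_{y_1}$. The weights of $\mathbf z$ are those of $(T_u\mathfrak P+O_{1,y_1})^\vee$, where $T_u\mathfrak P$ is the class of the tangent complex. So the displayed number is $\deg(T_u\mathfrak P)^{>0}$ plus the value of $\ell_\nu(E)$ for the first factorization. By symmetry, the same holds for the second.
\end{proof}

\subsection{Charts}\label{sub:charts}
Let $M$ be the good moduli space of $t_0(\fX_d)$. An \'etale map $U\to M$ induces an \'etale map $\fX_{d,U}\to\fX_d$. We use the local structure theorem \cite{AHR}, \cite[Theorem 4.2.3]{HL3}, \cite[Section 3.1.4]{T}. It says that each closed point $x$ has such a neighborhood, with $U$ affine, which is the derived zero locus of a section of a vector bundle on $Y/G$. Here $Y$ is smooth and affine, $G=\mathrm{Aut}(x)$, and $x$ is a fixed point of $Y$.

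\begin{lemma}\label{lem:chart}
The space $M$ is covered by affine \'etale $U\to M$ for which $\fX_{d,U}=\mu^{-1}(0)/G$, with data as in Subsection~\ref{sub:model} satisfying the following.
\begin{enumerate}
\item[(a)] The group $G_0$ is trivial, and $O=O_0\oplus\bigoplus_j\big(\End(V_j)\oplus(V_j^\vee)^{\oplus a_j}\big)$ with $O_0$ trivial. For $\fM_d$ we have $a_j=b_j=0$, and for $\fT_d$ we have $b_j=a_j+1$.
\item[(b)] Let a cocharacter of $G$ fix a point of $\mu^{-1}(0)$, so that it grades the corresponding sheaf $F$. Then for $w\neq0$ the length of $F_w$ is the multiplicity of the weight $w$ in $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat $\fT_d$; for $\fM_d$ keep only the terms $\Hom(Q,Q)[1]$ below. A pair degenerates to the sum of its zero-dimensional torsion, a surjective pair with pure sheaf, and a sheaf of finite length. So a closed point $x$ has
\[
I=\OO_S(-C)\oplus Q[-1],\qquad F=\OO_C\oplus Q,\qquad Q=\bigoplus_jV_j\otimes\OO_{x_j},
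\]
for a divisor $C$ and distinct points $x_j$. Its automorphism group is $\prod_j\GL(V_j)$. Put $a_j=1$ if $x_j\in C$, and $a_j=0$ otherwise. The tangent complex $\Hom(I,F)$ has four summands:
\begin{itemize}
\item $R\Gamma(\OO_C(C))$, on which $G$ acts trivially;
\item $R\Gamma(Q(C))$, which is $V$ in degree $0$;
\item $\Hom(Q,\OO_C)[1]$, which is $\bigoplus_j(V_j^\vee)^{\oplus a_j}$ in each of the degrees $0$ and $1$;
\item $\Hom(Q,Q)[1]$, which is $\mathfrak g$, $\mathfrak g^{\oplus2}$, $\mathfrak g$ in degrees $-1$, $0$, $1$.
\end{itemize}
Let $H$ and $O$ be its cohomology in degrees $0$ and $1$. They have the required form.

Now start from the local structure theorem. We may remove any closed invariant subset of $Y$ that misses $x$, by inverting an invariant function. Since $G$ is reductive, any given equivariant vector bundle then becomes the one associated with its fiber at $x$. So the section is a map $\mu$ to the representation $\mathrm{im}(d_x\mu)\oplus O$. Replace $Y$ by the zero locus of the first component, which is smooth near $x$. Then $T_xY=H$, and Luna's fundamental lemma gives $Y=H\times_{H\git G}B$ after shrinking.

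For a sufficiently ample line bundle $L$ on $S$, the spaces $H^0(F\otimes L)$ form a vector bundle on $t_0(\fX_d)$. Its fiber at $x$ is the sum of $V$ and a trivial representation. After shrinking, the bundle is associated with this representation. This gives (b), because the section has weight zero and so $F_w$ has finite length for $w\neq0$.
\end{proof}

We call such a $U$ a \emph{chart}. An affine \'etale $U'\to U$ lifts along the closed immersion $U\subset B$ \cite[Tag 04D1]{St}, so $U'$ is again a chart. By \'etale descent, $D^b(\fX_d)$ is the limit of the categories $D^b(\fX_{d,U})$ over all charts. The same holds for the other two stacks in \eqref{eq:hall}, whose truncations lie over $M$.

\begin{lemma}\label{lem:hall}
On a chart, $\Phi$ identifies the Hall product with $\Ind_k$, up to a shift on each $\X^\kappa$. For $\fT_d$, it identifies the conditions defining $\cC_P$ and $\cC_I$ with being supported on $\X^+$ and on $\X^-$, respectively.
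\end{lemma}

\begin{proof}
Let $\Theta=\mathbb A^1/\C^*$. By the Rees construction, a map $\Theta\to\fX_d$ is a sheaf with a decreasing filtration. In the case of pairs, the section lies in the part of weight $\geq0$. So \eqref{eq:hall} is the open and closed part of
\[
\Map(B\C^*,\fX_d)\longleftarrow\Map(\Theta,\fX_d)\longrightarrow\fX_d
\]
on which the only weights are $0$ and $1$, and the part of weight $1$ has length $k$. This diagram commutes with base change along $U\to M$, since maps from $\Theta$ or $B\C^*$ to an algebraic space are constant.

For a smooth affine quotient, the two mapping stacks are the disjoint unions of the fixed and attracting stacks over conjugacy classes of cocharacters \cite[Section 1.4]{HL2}. Mapping stacks commute with fiber products. Hence for $\fU=Y/G\times_{O/G}BG$ they are the disjoint unions of the stacks $\fU^\kappa$ and $\fU^{\kappa\geq0}$. By Lemma~\ref{lem:chart}(b), the cocharacters occurring in \eqref{eq:hall} are the splittings of size $k$. For these, $\det(O^{\kappa>0})^\vee=\omega$. The first claim now follows from Theorem~\ref{thm:koszul}(c).

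A pair on $X$ has a non-zero subsheaf of finite length exactly when it has a non-trivial filtration with weights in $\{0,1\}$. It fails to be surjective exactly when it has one with weights in $\{-1,0\}$. By (T2) and Lemma~\ref{lem:chart}(b), these loci restrict to $\Crit(f)\cap\X^+$ and $\Crit(f)\cap\X^-$. Apply Theorem~\ref{thm:koszul}(b).
\end{proof}

\subsection{Window categories}

\begin{defn}
For $E\in D^b(\fX_d)$, put $\ell_m(E)=\min_\nu\ell_\nu(E)$ and $h_m(E)=\max_\nu h_\nu(E)$. Here $\nu$ runs over the graded objects with weights in $\{0,1\}$ whose part of weight $1$ has length $m$. The subcategory $\WW_{\fX_d}[s,t]\subset D^b(\fX_d)$ is defined by $\ell_m\geq sm$ and $h_m\leq tm$ for $1\leq m\leq d$.
\end{defn}

These conditions make sense on each $\fX_{d,U}$ and are \'etale local on $M$. On a product of two of our stacks, we define $\ell'_m,h'_m$ by grading only the first factor, and $\ell''_m,h''_m$ by grading only the second.

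On a chart, a splitting $\lambda$ satisfies $\deg O^{\lambda>0}=c(\lambda)$ and $\deg O^{\lambda<0}=-c(\lambda)-a(\lambda)$. By Theorem~\ref{thm:koszul}(a) and Lemma~\ref{lem:intrinsic}, the functions $\ell_m,h_m$ therefore agree under $\Phi$ with those of Definition~\ref{def:local}. The same computation with $O^\kappa$ matches the primed functions on $\fM_k\times\fX_{d-k}$ with those on $\cZ_k$.

The decomposition in Corollary~\ref{cor:three} is determined by $\VV[s,t]\subset\VV[s,\infty]$ through orthogonal complements. So it depends only on $U$ and not on the presentation of $\fX_{d,U}$. It is preserved by restriction, and Lemma~\ref{lem:glue} gives
\begin{equation}\label{eq:global3}
D^b(\fX_d)=\langle\cC_-,\WW_{\fX_d}[s,t],\cC_+\rangle .
\end{equation}

\begin{lemma}\label{lem:kunneth}
Let $\fX',\fX''$ be two of our stacks, and let $\WW',\WW''$ be windows on them for bounded intervals. The corresponding conditions on $\ell'_m,h'_m,\ell''_m,h''_m$ cut out the subcategory $\WW'\otimes\WW''$ of $D^b(\fX'\times\fX'')$.
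\end{lemma}

\begin{proof}
On a product of charts, regard the second factor as a part of $(G_0,R_0)$. The argument for \eqref{eq:global3} then gives a three-term decomposition of $D^b(\fX'\times\fX'')$, whose middle term is cut out by the conditions on $\ell'_m,h'_m$. By \eqref{eq:DG}, tensoring the decomposition \eqref{eq:global3} for $\fX'$ with $D^b(\fX'')$ gives a second one. By Corollary~\ref{cor:three}, each term of the second lies in the corresponding term of the first. Hence the two coincide.

So the conditions on $\ell'_m,h'_m$ cut out $\WW'\otimes D^b(\fX'')$. In the same way, the others cut out $D^b(\fX')\otimes\WW''$. The projection onto the former maps the latter into $\WW'\otimes\WW''$, which is therefore their intersection.
\end{proof}

\subsection{Quasi-BPS categories}
We recall the definition from \cite[Definitions 2.5 and 4.1]{PT1}. An object $E\in D^b(\fM_d)$ belongs to $\TT_X(d)_v$ if the following holds on each Koszul neighborhood. For every $\nu\colon B\C^*\to\mu^{-1}(0)/G$, with graded sheaf $Q$, the weights of $(i_*E)|_y$ lie in
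\[
\Big[\tfrac12\deg\mathbb L^{<0},\ \tfrac12\deg\mathbb L^{>0}\Big]+\tfrac vd\deg H^0(Q),\qquad\mathbb L=(T_yY+O_y-\mathfrak g)^\vee .
\]

\begin{lemma}\label{lem:BPS}
We have $\TT_X(d)_v=\WW_{\fM_d}[v/d,v/d]$. If $sd\notin\mathbb Z$, then $\WW_{\fM_d}[s,s]=0$.
\end{lemma}

\begin{proof}
The conditions for $m=d$ say that objects of $\WW_{\fM_d}[s,s]$ have weight $sd$ for the scalars. This gives the second claim.

The Euler form vanishes on sheaves of finite length. So $T_yY-O_y-\mathfrak g$, which is the class of $\Hom(Q,Q)[1]$, is zero as a virtual $\C^*$-representation. Hence $\mathbb L=2O_y^\vee$, and $\TT_X(d)_v$ is defined by
\[
\ell_\nu(E)\geq\tfrac vd\deg H^0(Q)\qquad\text{for all }\nu,
\]
the upper bound being the same condition for $\nu^{-1}$. Thus $\TT_X(d)_v$ lies in the window.

Conversely, let $E$ lie in the window. On a chart, $\nu$ is given by a cocharacter $\lambda$ and a point $y\in Y^\lambda$. Since $E$ has weight $v$, we may multiply $\lambda$ by a scalar cocharacter and assume that its weights on $V$ are non-negative. Then $\lambda=\prod_{r\geq1}\lambda_r$, where $\lambda_r$ is the splitting $V=V^{\lambda\geq r}\oplus V^{\lambda<r}$. Each $\lambda_r$ fixes $y$, and $\deg O^{\lambda>0}=\sum_rc(\lambda_r)$. Adding the inequalities for the $\lambda_r$ gives the one for $\lambda$.
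\end{proof}

\section{The categorical DT/PT correspondence}

\subsection{Windows for DT/PT categories}

\begin{prop}\label{prop:window}
For $t$ irrational, the quotient functors restrict to equivalences
\[
\WW_{\fT_d}[t,t]\simeq\mathcal{PT}_X(\beta,n_0+d),\qquad\WW_{\fT_d}[t-1,t]\simeq\mathcal{DT}_X(\beta,n_0+d).
\]
\end{prop}

\begin{proof}
Consider \eqref{eq:global3} for $\WW=\WW_{\fT_d}[t,t]$. By Lemma~\ref{lem:hall}, Corollary~\ref{cor:three} and Proposition~\ref{prop:vanish}, we have $\cC_\pm\subset\cC_P$ and $\WW\cap\cC_P=0$. The middle component of an object of $\cC_P$ thus lies in $\cC_P$, and so it vanishes. Hence $\cC_P=\langle\cC_-,\cC_+\rangle$ and $D^b(\fT_d)/\cC_P\simeq\WW$.

The decompositions in Corollary~\ref{cor:transpose} are also determined by windows, so they glue in the same way. The same argument with $\cC_I$ gives the second equivalence.
\end{proof}

\subsection{The semiorthogonal decomposition}

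\begin{proof}[Proof of Theorem~\ref{thm:step}]
By Lemma~\ref{lem:hall}, Theorem~\ref{thm:local} decomposes the window on each chart by means of Hall products. These commute with restriction to smaller charts, so Lemma~\ref{lem:glue} applies. By Lemma~\ref{lem:kunneth}, the limit of the categories $\cA_k$ is $\WW_{\fM_k}[s,s]\otimes\WW_{\fT_{d-k}}[s^+,t]$. Lemma~\ref{lem:BPS} identifies the first factor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $d=n-n_0$. If $d<0$, all the categories vanish. If $d=0$, then $\cC_I=\cC_P=0$ and there is nothing to prove. For $d\geq1$, choose an irrational $t$ with $0<t<1/d$. The fractions in $[t-1,t]$ with denominator at most $d$ are exactly those in $(-1,0]$. List them as $s_1<\cdots<s_r$. Then
\[
\mathcal{DT}_X(\beta,n)\simeq\WW_{\fT_d}[t-1,t]=\WW_{\fT_d}[s_1,t].
\]
Put $s_{r+1}=t$. Apply Theorem~\ref{thm:step} with $(s,s^+)=(s_i,s_{i+1})$ for $i=1,\ldots,r$, each time to the last tensor factor of every summand. Each slope contributes at most one quasi-BPS factor, and the last factor ends as $\WW_{\fT_{n'-n_0}}[t,t]$. By Proposition~\ref{prop:window}, this is $\mathcal{PT}_X(\beta,n')$.
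\end{proof}

\subsection{The order of the summands}
The proof orders the summands lexicographically. The order in \cite[Definition 3.1]{PT1} compares $\sum v_i$ first, then $\sum d_i$, and then follows the decomposition of $D^b(\fM_k)$ from \cite{P}. Our summands are semiorthogonal in that order too.

\begin{prop}\label{prop:order}
Let $\mathcal B,\mathcal B'$ be two summands in Theorem~\ref{thm:main}. Put $(k,v)=\sum_i(d_i,v_i)$ for $\mathcal B$, and define $(k',v')$ likewise. Then $\Hom(\mathcal B,\mathcal B')=0$ in each of the following cases:
\begin{enumerate}
\item[(i)] $v>v'$, or $v=v'$ and $k<k'$;
\item[(ii)] $(k,v)=(k',v')$, and the same vanishing holds for the corresponding Hall products of quasi-BPS categories in $D^b(\fM_k)$.
\end{enumerate}
\end{prop}

\begin{proof}
Keep $0<t<1/d$. By associativity, $\mathcal B$ is split generated by objects $P\ast F$, where $P$ is a Hall product of objects of the $\TT_X(d_i)_{v_i}$ and $F\in\WW_{\fT_{d-k}}[t,t]$. Similarly, $\mathcal B'$ is split generated by objects $P'\ast F'$. All the slopes $v_i/d_i$ are less than $t$. So Proposition~\ref{prop:ind}(a) gives
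\[
\ell_m(P)-tm\geq v-tk,\qquad\ell_m(P\ast F)-tm\geq v-tk,
\]
and the first inequality is strict for $m<k$.

In case (i) we have $0\geq v-tk>v'-tk'$. Hence $k'>0$ and $\ell_{k'}(P\ast F)>v'$. By \eqref{eq:adj}, $\Hom(P\ast F,P'\ast F')$ vanishes on every chart, and therefore globally.

In case (ii) we may assume that $k>0$. Proposition~\ref{prop:ind}(b) applies to $P\boxtimes F$ on every chart. Together with \eqref{eq:adj}, it gives
\[
\Hom(P\ast F,P'\ast F')\cong\Hom(P,P')\otimes\Hom(F,F')=0.\qedhere
\]
\end{proof}

\begin{thebibliography}{SVdB}

\bibitem[AE]{AE} B.~Antieau and E.~Elmanto, \emph{Descent for semiorthogonal decompositions}, Adv. Math. \textbf{380} (2021).

\bibitem[AG]{AG} D.~Arinkin and D.~Gaitsgory, \emph{Singular support of coherent sheaves and the geometric Langlands conjecture}, Selecta Math. \textbf{21} (2015), 1--199.

\bibitem[AHR]{AHR} J.~Alper, J.~Hall and D.~Rydh, \emph{A Luna \'etale slice theorem for algebraic stacks}, Ann. of Math. \textbf{191} (2020), 675--738.

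\bibitem[BFK]{BFK} M.~Ballard, D.~Favero and L.~Katzarkov, \emph{Variation of geometric invariant theory quotients and derived categories}, J. Reine Angew. Math. \textbf{746} (2019), 235--303.

\bibitem[BPT]{BPT} C.~Bu, T.~P\u adurariu and Y.~Toda, \emph{Semiorthogonal decompositions for stacks}, arXiv:2605.25976.

\bibitem[Br]{Br} T.~Bridgeland, \emph{Hall algebras and curve-counting invariants}, J. Amer. Math. Soc. \textbf{24} (2011), 969--998.

\bibitem[Ch]{Ch} W.-y.~Chuang, \emph{Categorical wall-crossing for higher-framed DT/PT quivers}, arXiv:2309.10555.

\bibitem[DG]{DG} V.~Drinfeld and D.~Gaitsgory, \emph{On some finiteness questions for algebraic stacks}, Geom. Funct. Anal. \textbf{23} (2013), 149--294.

\bibitem[Hi]{Hi} Y.~Hirano, \emph{Derived Kn\"orrer periodicity and Orlov's theorem for gauged Landau--Ginzburg models}, Compos. Math. \textbf{153} (2017), 973--1007.

\bibitem[HL1]{HL1} D.~Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. \textbf{28} (2015), 871--912.

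\bibitem[HL2]{HL2} D.~Halpern-Leistner, \emph{On the structure of instability in moduli theory}, arXiv:1411.0627.

\bibitem[HL3]{HL3} D.~Halpern-Leistner, \emph{Derived $\Theta$-stratifications and the $D$-equivalence conjecture}, arXiv:2010.01127.

\bibitem[HLS]{HLS} D.~Halpern-Leistner and S.~V.~Sam, \emph{Combinatorial constructions of derived equivalences}, J. Amer. Math. Soc. \textbf{33} (2020), 735--773.

\bibitem[I]{I} M.~U.~Isik, \emph{Equivalence of the derived category of a variety with a singularity category}, Int. Math. Res. Not. (2013), 2787--2808.

\bibitem[P]{P} T.~P\u adurariu, \emph{Generators for Hall algebras of surfaces}, Math. Z. \textbf{303} (2023), arXiv:2106.05176.

\bibitem[PaTh]{PaTh} R.~Pandharipande and R.~P.~Thomas, \emph{Curve counting via stable pairs in the derived category}, Invent. Math. \textbf{178} (2009), 407--447.

\bibitem[PS]{PS} M.~Porta and F.~Sala, \emph{Two-dimensional categorified Hall algebras}, J. Eur. Math. Soc. \textbf{25} (2023), arXiv:1903.07253.

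\bibitem[PT1]{PT1} T.~P\u adurariu and Y.~Toda, \emph{The categorical DT/PT correspondence and quasi-BPS categories for local surfaces}, Moduli \textbf{3} (2026), arXiv:2211.12182. Numbering follows the version of November 2022.

\bibitem[PT2]{PT2} T.~P\u adurariu and Y.~Toda, \emph{The local categorical DT/PT correspondence}, arXiv:2211.12178.

\bibitem[PT3]{PT3} T.~P\u adurariu and Y.~Toda, \emph{The Dolbeault geometric Langlands conjecture via limit categories}, arXiv:2508.19624.

\bibitem[St]{St} The Stacks Project Authors, \emph{The Stacks Project}.

\bibitem[SVdB]{SVdB} \v S.~\v Spenko and M.~Van den Bergh, \emph{A class of perverse schobers in geometric invariant theory}, arXiv:1908.04213.

\bibitem[Te]{Te} C.~Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. \textbf{152} (2000), 1--43.

\bibitem[To1]{T0} Y.~Toda, \emph{Curve counting theories via stable objects I. DT/PT correspondence}, J. Amer. Math. Soc. \textbf{23} (2010), 1119--1157.

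\bibitem[To2]{T} Y.~Toda, \emph{Categorical Donaldson--Thomas theory for local surfaces}, Lecture Notes in Math. \textbf{2350}, Springer, 2024. Numbering follows arXiv:1907.09076, as cited in \cite{PT1}.

\bibitem[To3]{T2} Y.~Toda, \emph{Hall-type algebras for categorical Donaldson--Thomas theories on local surfaces}, Selecta Math. \textbf{26} (2020), Paper No.~64.

\bibitem[To4]{T3} Y.~Toda, \emph{Categorical wall-crossing formula for Donaldson--Thomas theory on the resolved conifold}, arXiv:2109.07064.

\bibitem[To5]{T4} Y.~Toda, \emph{Semiorthogonal decompositions of limit categories for symmetric stacks}, arXiv:2611.33771.

\end{thebibliography}

\end{document}
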